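\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{cors}[dfs]{Corollary}
\newtheorem{qus}[dfs]{Question}
\newtheorem{blank}[dfs]{}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\laff}{\mathrm{LAff}_b}
\newcommand{\wt}{\widetilde{W}}
\DeclareMathOperator{\rk}{rk}

\title[Recovering the Cuntz semigroup]{Recovering the Cuntz semigroup from the Elliott invariant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital, separable, $\Z$-stable C$^*$-algebra with a trace. We show that every lower
semicontinuous affine function from the tracial states of $A$ to $(0,1]$ is the rank of an element of
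$A$ itself. The proof needs only the Hahn--Banach theorem and the fact that
$(a\otimes 1-1\otimes h)_+$ has rank $\tau(a)$ when $0\le a\le 1$ and $h\in\Z$ is uniformly
distributed on $[0,1]$. This yields a short proof of the theorem of Perera--Toms and
Brown--Perera--Toms that, for simple exact algebras of this kind, the Elliott invariant determines the
Cuntz semigroup functorially, so that adding the semigroup to the invariant leaves the Elliott
conjecture unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Elliott's programme asks how much of a nuclear C$^*$-algebra can be seen in its $\K$-theory and
traces. For a unital algebra $A$ these data form the invariant
\[
I(A)=\left((\K_0(A),\K_0(A)^+,[1_A]),\K_1(A),\T(A),r_A\right),
\]
in which $\T(A)$ is the space of tracial states and $r_A$ is its pairing with $\K_0(A)$. For simple,
separable, unital, nuclear algebras $A$ and $B$, the original prediction was the following.

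\begin{blank}[EC]
Every isomorphism $I(A)\to I(B)$ is induced by a $*$-isomorphism $A\to B$.
\end{blank}

\noindent
R{\o}rdam (\cite{R2}) and Toms (\cite{T}) found counterexamples, and those of Toms are told apart
by the Cuntz semigroup $W(\bullet)$. This led Perera and Toms (\cite{PT}) to a second statement.

\begin{blank}[WEC]
Every isomorphism $(W(A),\langle 1_A\rangle,I(A))\to(W(B),\langle 1_B\rangle,I(B))$ is induced by a
$*$-isomorphism $A\to B$.
\end{blank}

They compared the two for algebras which are \emph{$\Z$-stable}, meaning that $A\cong A\otimes\Z$
with $\Z$ the Jiang--Su algebra. The comparison rests on the ordered semigroup
\[
\wt(A)=V(A)\sqcup\laff(\T(A))^{++}.
\]
Here $V(A)$ is the Murray--von Neumann semigroup, and the second set consists of the bounded,
strictly positive, lower semicontinuous affine functions on $\T(A)$; the addition and order are
given in Section 4. We give a simpler proof of the following two theorems.

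\begin{thms}\label{main}
Let $A$ be a simple, unital, exact, finite, and $\Z$-stable C$^*$-algebra. The canonical map
$\phi\colon W(A)\to\wt(A)$ is an order embedding. If $\T(A)$ is metrizable, and in particular if $A$
is separable, then $\phi$ is an isomorphism.
\end{thms}

\begin{thms}\label{equiv}
On the Elliott invariants of simple, separable, unital, nuclear, $\Z$-stable C$^*$-algebras there is a
functor $G$ with
\[
G(I(A))\cong(W(A),\langle 1_A\rangle,I(A)).
\]
For any two such algebras, {\rm (EC)} holds if and only if {\rm (WEC)} does.
\end{thms}

The embedding and the implication from (EC) to (WEC) were proved in \cite{PT}. So were the
remaining assertions, under the added hypothesis of real rank zero or finitely many extreme traces
(\cite[Theorem 1.4]{PT}). Brown, Perera, and Toms removed that hypothesis (\cite[Theorem 5.5]{BPT});
see \cite{ERS} for non-simple algebras and \cite{GP} for a survey.

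The difficulty lies in the surjectivity of $\phi$: a prescribed function has to be the rank of an
element in a \emph{finite} matrix algebra over $A$. In \cite{PT} the two special cases are treated by
separate arguments with ordered groups. In \cite{BPT} a continuous affine function is represented by a
positive element $a$ using Cuntz--Pedersen theory (\cite{CP}), and is approximated by ranks over
$\mathrm{C}^*(a)\otimes\Z$. A limit is then taken by means of a theorem on suprema in $W(A)$, which
depends on stable rank one. The shortest approximation argument known to us is Thiel's
(\cite[Theorem 2.3]{Th}). It uses Cuntz--Pedersen theory and Glimm's lemma, and does not need
$\Z$-stability. Its approximants, however, lie in matrix algebras of uncontrolled size. To reach
Theorem \ref{main} from there, one must sum infinitely many of them in $A\otimes\mathcal{K}$, and then
return to a finite matrix algebra by a further theorem, namely that $W(A)$ is hereditary in
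$W(A\otimes\mathcal{K})$ (\cite{ABP}, \cite{BRTTW}).

Our construction never leaves $A$, so that last problem does not arise. It alternates two elementary
steps. The first enlarges a positive contraction until its trace is close to a prescribed function.
The second uses a fresh copy of $\Z$ to turn this trace into a rank, without disturbing what has
already been built. The required element is the sum of the resulting series. Strict comparison, stable
rank one, simplicity, Cuntz--Pedersen equivalence, and suprema in the Cuntz semigroup play no part in
it. As in \cite{PT} and \cite{BPT}, we quote R{\o}rdam's theorems from \cite{R1} for the other two
steps: strict comparison to show that $\phi$ is an embedding, and stable rank one to identify $V(A)$
with $\K_0(A)^+$. No result of \cite{PT}, \cite{BPT}, or \cite{Th} is assumed.

Several ingredients have precedents. The identity behind Lemma \ref{cut} is the layer cake formula
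$\tau(a)=\int_0^\infty d_\tau((a-t)_+)\,dt$, which is familiar from \cite{ERS} and has a discrete form in
\cite[Lemma 2.2]{Th}. Lemma \ref{interval} is a duality argument in the manner of \cite{CP}; a
commutative analogue appears in \cite[Lemma 5.6]{Gl}. Approximate projections of prescribed trace are
constructed successively in \cite[Section 3]{Ev}, there by means of complemented partitions of unity.
Our contribution is the direct construction of Section 3. Sections 2 and 4 are a condensed form of
arguments from \cite{PT}.

Section 2 contains the facts about comparison that we need. In Section 3 we construct elements of
prescribed rank, and in Section 4 we deduce Theorems \ref{main} and \ref{equiv}. Section 5 comments on
the hypotheses.

\section{Ranks and comparison}

Let $A$ be a unital C$^*$-algebra, and let $\M_\infty(A)=\bigcup_n\M_n(A)$. For
$a,b\in\M_\infty(A)_+$, the notation $a\precsim b$ means that $v_nbv_n^*\to a$ for some sequence $(v_n)$,
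and $a\sim b$ means that $a\precsim b\precsim a$. The classes $\langle a\rangle$, ordered by $\precsim$
and added by direct sum, form $W(A)$. We use the following standard facts
(\cite[Section 2]{Rf}, \cite[Section 2]{KR}).
\begin{enumerate}[(C1)]
\item If $a\le b$, then $a\precsim b$. If $g\ge0$ is continuous on the spectrum $\sigma(a)$ and
$g(t)=0$ exactly when $t=0$, then $g(a)\sim a$.
\item If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+\precsim b$.
\item If $(a-\epsilon)_+\precsim b$ for all $\epsilon>0$, then $a\precsim b$. If $a\precsim b$ and
$\epsilon>0$, then $(a-\epsilon)_+\precsim(b-\delta)_+$ for some $\delta>0$.
\item On projections, $\precsim$ is Murray--von Neumann subequivalence.
\end{enumerate}

Suppose that $\T(A)\neq\emptyset$, and extend traces to matrices without normalising. For $x$
self-adjoint and $a$ positive, define functions on $\T(A)$ by
\[
\widehat{x}(\tau)=\tau(x),\qquad (\rk a)(\tau)=d_\tau(a)=\lim_{n\to\infty}\tau(a^{1/n}).
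\]
Inequalities between functions, strict or not, are meant to hold at every point. The \emph{rank}
$\rk a$ is additive on direct sums and monotone for $\precsim$. It is bounded, affine, and lower
semicontinuous, since the limit is increasing when $\|a\|\le1$. If $\mu$ is the spectral measure of $a$
with respect to $\tau$, then
\begin{equation}\label{measure}
d_\tau((a-\epsilon)_+)=\mu((\epsilon,\infty))\qquad(\epsilon\ge0).
\end{equation}
In particular, $\rk(a-\epsilon)_+$ increases to $\rk a$ as $\epsilon\to0$.

We call $a$ \emph{purely positive} if $0$ is an accumulation point of $\sigma(a)$. By (C1), every other
positive element is equivalent to a projection. We say that $A$ has \emph{strict comparison} if
$\rk a<\rk b$ implies $a\precsim b$ for $a,b\in\M_\infty(A)_+$.

\begin{lms}\label{drop}
Let $A$ be simple and unital, with $\T(A)\ne\emptyset$. An element $a\in\M_\infty(A)_+$ is purely
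positive if and only if $\rk(a-\epsilon)_+<\rk a$ for all $\epsilon>0$.
\end{lms}

\begin{proof}
By \eqref{measure}, the difference of the two ranks at $\tau$ is $\mu((0,\epsilon])$. Simplicity makes
$\tau$ faithful, so $\mu$ has support $\sigma(a)$. Thus $\mu((0,\epsilon])>0$ for all $\epsilon>0$
exactly when $\sigma(a)$ accumulates at $0$.
\end{proof}

\begin{props}\label{compare}
Let $A$ be simple and unital, with $\T(A)\ne\emptyset$ and strict comparison. Let
$a,b,p\in\M_\infty(A)_+$, with $a$ purely positive and $p$ a projection. Then:
\begin{enumerate}[{\rm (i)}]
\item $a\precsim b$ if and only if $\rk a\le\rk b$;
\item $p\precsim a$ if and only if $\widehat p<\rk a$.
\end{enumerate}
In particular, $a$ is not equivalent to any projection.
\end{props}

\begin{proof}
If $\rk a\le\rk b$, then Lemma \ref{drop} and strict comparison give $(a-\epsilon)_+\precsim b$ for every
$\epsilon>0$, so $a\precsim b$ by (C3). If $p\precsim a$, then
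$p\sim(p-\frac12)_+\precsim(a-\delta)_+$ for some $\delta>0$, so $\widehat p<\rk a$ by Lemma \ref{drop}.
The two converses are monotonicity of the rank and strict comparison, respectively. Finally, $a\sim p$
would give $\widehat p=\rk a$, contrary to (ii).
\end{proof}

\section{Ranks in $\Z$-stable C$^*$-algebras}

In this section $A$ is any unital C$^*$-algebra with $\T(A)\neq\emptyset$. We need three properties of
$\Z$. It has a unique tracial state $\tau_\Z$, and $\Z\cong\Z^{\otimes\infty}$ (\cite{JS}). It also
contains a positive contraction $h$ whose spectral measure with respect to $\tau_\Z$ is Lebesgue measure
$\lambda$ on $[0,1]$ (\cite[Theorem 2.1]{R1}).

If $\rho\in\T(A\otimes\Z)$ and $a\in A_+$, then $z\mapsto\rho(a\otimes z)$ is a positive tracial
functional, and so a multiple of $\tau_\Z$. Hence $\tau\mapsto\tau\otimes\tau_\Z$ identifies $\T(A)$ with
$\T(A\otimes\Z)$. We make this identification throughout, also for tensor powers of $\Z$.

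The first lemma adjusts traces within an order interval.

\begin{lms}\label{interval}
Let $e\in A$ be a positive contraction, and let $x\in A_\sa$ satisfy $\widehat e\le\widehat x\le1$. For
every $\delta>0$ there is $a\in A$ with $e\le a\le1$ and $|\widehat a-\widehat x|<\delta$.
\end{lms}

\begin{proof}
Put $N=\{z\in A_\sa\mid\widehat z=0\}$. It suffices to show that $x$ lies in the norm closure of the
convex set $C=\{a\mid e\le a\le1\}+N$. If it does not, there are a bounded self-adjoint functional
$\omega$ and $\eta>0$ such that $\omega\le\omega(x)-\eta$ on $C$. Being bounded above on the subspace
$N$, the functional $\omega$ vanishes there, and is therefore tracial. Its Jordan decomposition
$\omega=\omega_+-\omega_-$, with $\|\omega\|=\omega_+(1)+\omega_-(1)$, is unique
(\cite[Theorem 3.2.5]{Ped}). Hence $\omega_\pm$ are unitarily invariant, that is, they are nonnegative
multiples of tracial states. The hypothesis on $x$ now gives
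\[
\omega(x)\le\omega_+(1)-\omega_-(e).
\]
Choose a self-adjoint contraction $w$ with $\omega(w)>\|\omega\|-2\eta$, and put $c=(1+w)/2$. Then
$0\le c\le1$ and $\omega_+(1-c)+\omega_-(c)<\eta$. The element
\[
a=e+(1-e)^{1/2}c(1-e)^{1/2}
\]
lies between $e$ and $1$. By the trace property, $\omega_+(1-a)\le\omega_+(1-c)$ and
$\omega_-(a-e)\le\omega_-(c)$. Therefore
\[
\omega(a)=\omega_+(1)-\omega_-(e)-\omega_+(1-a)-\omega_-(a-e)>\omega(x)-\eta,
\]
which is impossible since $a\in C$.
\end{proof}

The second lemma turns a trace into a rank.

\begin{lms}\label{cut}
Let $a\in A$ be a positive contraction, and let $\delta>0$. There are positive contractions
$b,e\in A\otimes\Z$ such that:
\begin{enumerate}[{\rm (i)}]
\item $\rk b=\widehat a$ and $\widehat e\le\widehat a+\delta$;
\item $eb=b$, and $e(c\otimes1)=c\otimes1$ for every $c\in A$ with $ac=c$.
\end{enumerate}
\end{lms}

\begin{proof}
Take a continuous function $\kappa\colon[0,1]^2\to[0,1]$ with $\kappa(s,t)=1$ for $t\le s$ and
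$\kappa(s,t)=0$ for $t\ge s+\delta$. Using the joint functional calculus of the commuting elements
$a\otimes1$ and $1\otimes h$, put
\[
b=(a\otimes1-1\otimes h)_+,\qquad e=\kappa(a\otimes1,1\otimes h).
\]
Let $\mu$ be the spectral measure of $a$ with respect to $\tau\in\T(A)$. The joint spectral measure of
the pair is $\mu\times\lambda$, so
\[
d_\tau(b)=(\mu\times\lambda)\{t<s\}=\int s\,d\mu(s)=\tau(a),
\]
and likewise $\tau(e)\le(\mu\times\lambda)\{t<s+\delta\}\le\tau(a)+\delta$. This proves (i).

We have $eb=b$ because $\kappa=1$ where $t\le s$. If $ac=c$, then
$F(a\otimes1,1\otimes h)(c\otimes1)=c\otimes F(1,h)$ for polynomials $F$, and hence for all continuous
$F$. Since $\kappa(1,t)=1$ for every $t$, taking $F=\kappa$ completes (ii).
\end{proof}

We now apply the two lemmas in turn.

\begin{thms}\label{ranks}
Let $f\colon\T(A)\to(0,1]$ be the supremum of an increasing sequence $(\widehat{x}_n)$ with
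$x_n\in A_\sa$. There is a positive element $b\in A\otimes\Z^{\otimes\infty}$ such that $\rk b=f$ and
$\rk(b-\epsilon)_+<f$ for all $\epsilon>0$.
\end{thms}

\begin{proof}
By compactness of $\T(A)$ we may discard finitely many terms and assume that $\widehat x_1>0$. The
functions $f_n=\frac{n}{n+1}\widehat x_n$ then satisfy $0<f_1<f_2<\cdots<f$ and $\sup_nf_n=f$.

Regard $A_n=A\otimes\Z^{\otimes n}$ as a subalgebra of $A\otimes\Z^{\otimes\infty}$, with $A_0=A$.
Starting from $e_0=0$, we find positive contractions $b_n,e_n\in A_n$ such that
\begin{equation}\label{step}
\rk b_n>f_n-\tfrac1n,\qquad\widehat e_n\le f_{n+1},\qquad e_nb_k=b_k\quad(1\le k\le n).
\end{equation}
Suppose that the terms of index less than $n$ have been chosen, so that
$\widehat e_{n-1}\le f_n\le1$. Pick $0<\delta<1/n$ with $f_n+2\delta\le f_{n+1}$. Lemma \ref{interval}
gives $a\in A_{n-1}$ with $e_{n-1}\le a\le1$ and $|\widehat a-f_n|<\delta$. For $k<n$ we have
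\[
0\le b_k(1-a)b_k\le b_k(1-e_{n-1})b_k=0,
\]
so $ab_k=b_k$. Lemma \ref{cut}, applied to $a$ and $\delta$, now gives
$b_n,e_n\in A_{n-1}\otimes\Z=A_n$ satisfying \eqref{step}.

Put $b=\sum_{n\ge1}2^{-n}b_n$. Since $b\ge2^{-n}b_n$, we have $\rk b>f_n-1/n$ for all $n$, and thus
$\rk b\ge f$. Given $\epsilon>0$, choose $n$ with $2^{-n}<\epsilon$ and put $s=\sum_{k\le n}2^{-k}b_k$.
Then $(b-\epsilon)_+\precsim s$ by (C2). Also $e_ns=s$ and $\|s\|\le1$, so $s^{1/m}\le e_n$ for all $m$.
Consequently
\[
\rk(b-\epsilon)_+\le\rk s\le\widehat e_n\le f_{n+1}<f.
\]
Letting $\epsilon\to0$ gives $\rk b\le f$.
\end{proof}

\begin{cors}\label{onto}
Suppose that $A$ is $\Z$-stable and that $\T(A)$ is metrizable. Every lower semicontinuous affine
function $f\colon\T(A)\to(0,1]$ is the rank of some $b\in A_+$ with $\rk(b-\epsilon)_+<f$ for all
$\epsilon>0$.
\end{cors}

\begin{proof}
Since $A\cong A\otimes\Z^{\otimes\infty}$, it is enough to prove the assertion for the latter algebra,
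whose trace space is $\T(A)$. A lower semicontinuous affine function on a compact convex subset of a
locally convex space is the supremum of an increasing net of continuous affine functions defined on
the whole space (\cite[Corollary I.1.4]{Al}). For $\T(A)$ inside the weak$^*$ dual of $A_\sa$, these
functions have the form $\widehat x$ with $x\in A_\sa$. The open sets
$\{(\tau,t)\mid t<\widehat x(\tau)\}$ given by the net cover the second countable space
$\{(\tau,t)\mid t<f(\tau)\}$, so countably many of them do. The net may therefore be replaced by an
increasing sequence, and Theorem \ref{ranks} applies.
\end{proof}

\section{The isomorphism theorem}

The following semigroup was introduced in \cite{PT}.

\begin{dfs}\label{wtilde}
Let $A$ be unital with $\T(A)\ne\emptyset$, and let $\wt(A)=V(A)\sqcup\laff(\T(A))^{++}$. Write
$\widehat x=\widehat p$ for $x=[p]\in V(A)$, and $\widehat f=f$ for $f\in\laff(\T(A))^{++}$. Keep the
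usual addition and order on $V(A)$. For $x\in V(A)$, $f\in\laff(\T(A))^{++}$, and $y\in\wt(A)$, set
\[
f+y=y+f=f+\widehat y,\qquad f\le y\iff f\le\widehat y,\qquad x\le f\iff\widehat x<f.
\]
\end{dfs}

\begin{thms}\label{embed}
Let $A$ be simple and unital, with $\T(A)\ne\emptyset$ and strict comparison. The rules
$\phi(\langle p\rangle)=[p]$ for projections and $\phi(\langle a\rangle)=\rk a$ for purely positive
elements define an additive order embedding $\phi\colon W(A)\to\wt(A)$.
\end{thms}

\begin{proof}
By Proposition \ref{compare}, each class falls under exactly one of the rules. If $p\sim q$ are
projections, then by (C4) $p$ is Murray--von Neumann equivalent to some $q'\le q$, and $\tau(q-q')=0$ for
$\tau\in\T(A)$. Traces are faithful, so $q'=q$ and $[p]=[q]$. Faithfulness also shows that $\rk a>0$
when $a\neq0$. Thus $\phi$ is well defined. It is additive because ranks add and
$\sigma(a\oplus b)=\sigma(a)\cup\sigma(b)$. Finally, (C4) and Proposition \ref{compare} say precisely that
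$u\le v$ if and only if $\phi(u)\le\phi(v)$.
\end{proof}

This contains \cite[Theorem 4.4]{PT}, because a unital exact algebra of stable rank one has a quasitrace
and its quasitraces are traces (\cite{BH}, \cite{Ha}).

We now quote R{\o}rdam's results (\cite[Corollaries 4.6 and 5.1, Theorem 6.7]{R1}). Let $A$ be simple,
unital, exact, and $\Z$-stable.
\begin{enumerate}[(R1)]
\item If $\T(A)=\emptyset$, then $A$ is purely infinite, so that $W(A)=\{0,\infty\}$.
\item If $\T(A)\ne\emptyset$, then $A$ has strict comparison.
\item If $\T(A)\ne\emptyset$, then $A$ has stable rank one. Hence projections cancel
(\cite[Proposition 6.5.1]{Bl}), and $V(A)=\K_0(A)^+$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A$ is finite, (R1) gives $\T(A)\neq\emptyset$. By (R2) and Theorem \ref{embed}, $\phi$ is an order
embedding, and its image contains $V(A)$. Suppose that $\T(A)$ is metrizable, let
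$f\in\laff(\T(A))^{++}$, and choose an integer $m$ with $f\le m$. Corollary \ref{onto} and
Lemma \ref{drop} provide a purely positive $b\in A$ of rank $f/m$. Then $\phi(m\langle b\rangle)=f$.
\end{proof}

For Theorem \ref{equiv} we must specify the morphisms, and we follow \cite[Section 4]{PT}. A morphism
$\Theta=(\theta_0,\theta_1,\gamma)\colon I(A)\to I(B)$ consists of a positive unital homomorphism
$\theta_0$ of $\K_0$-groups, a homomorphism $\theta_1$ of $\K_1$-groups, and a continuous affine map
$\gamma\colon\T(B)\to\T(A)$, subject to
\begin{equation}\label{pairing}
\widehat{\theta_0(x)}=\widehat x\circ\gamma\qquad(x\in\K_0(A)).
\end{equation}
A morphism of augmented invariants is a pair $(\Lambda,\Theta)$, where $\Lambda\colon W(A)\to W(B)$ is a
monoid homomorphism preserving the order and the class of the unit. When $\T(B)\ne\emptyset$, which
forces $\T(A)\ne\emptyset$, one requires in addition that
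\begin{enumerate}[(a)]
\item $\Lambda$ maps $V(A)$ into $V(B)$ and induces $\theta_0$;
\item $d_\tau\circ\Lambda=d_{\gamma(\tau)}$ for all $\tau\in\T(B)$.
\end{enumerate}
Every $*$-isomorphism induces an isomorphism of this kind.

\begin{proof}[Proof of Theorem \ref{equiv}]
If $\T(A)\ne\emptyset$, then (R3) gives $\wt(A)=\K_0(A)^+\sqcup\laff(\T(A))^{++}$, and the addition and
order of Definition \ref{wtilde} involve only $I(A)$. If $\T(A)=\emptyset$, put $\wt(A)=\{0,\infty\}$.
Let $G(I(A))$ consist of $\wt(A)$, its distinguished element ($[1_A]$ or $\infty$), and $I(A)$. By
Theorem \ref{main} and (R1), we may identify this with $(W(A),\langle1_A\rangle,I(A))$.

Let $\Theta\colon I(A)\to I(B)$ be a morphism. If $\T(B)\neq\emptyset$, define
\[
\Lambda_\Theta(x)=\theta_0(x)\quad(x\in\K_0(A)^+),\qquad
\Lambda_\Theta(f)=f\circ\gamma\quad(f\in\laff(\T(A))^{++}).
\]
By \eqref{pairing}, this map satisfies (a) and (b), and preserves the sums and inequalities of
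Definition \ref{wtilde}. By (b), it sends nonzero elements to nonzero elements. If $\T(B)=\emptyset$, let
$\Lambda_\Theta$ send $0$ to $0$ and everything else to $\infty$. These formulas respect identities and
composition, so $G(\Theta)=(\Lambda_\Theta,\Theta)$ defines a functor.

We claim that every isomorphism $(\Lambda,\Theta)$ equals $G(\Theta)$. This is clear if there are no
traces. Otherwise, (a) shows that $\Lambda$ agrees with $\theta_0$ on $V(A)=\K_0(A)^+$, and so maps it onto
$V(B)$. Being injective, $\Lambda$ must then send functions to functions, and (b) gives
$\Lambda(f)=f\circ\gamma$. This proves the claim.

Thus $\Theta\mapsto G(\Theta)$ is a bijection between isomorphisms of Elliott invariants and
isomorphisms of augmented invariants. By the claim, a $*$-isomorphism induces $\Theta$ if and only if it
induces $G(\Theta)$. Hence (EC) and (WEC) are equivalent for $A$ and $B$.
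\end{proof}

\section{Concluding remarks}

Metrizability was used only to replace a net by a sequence. It cannot be dropped from that step for
free, since every rank is the supremum of an increasing sequence of continuous functions. Without it,
Theorem \ref{ranks} still describes the image of $\phi$ in Theorem \ref{main}: besides $V(A)$, the image
consists of the bounded, strictly positive suprema of increasing sequences $(\widehat x_n)$. (The slice
map $\mathrm{id}\otimes\tau_\Z$ moves self-adjoint elements of $A\otimes\Z^{\otimes\infty}$ into $A$
without changing their traces.)

Section 3 uses little about $\Z$. Theorem \ref{ranks} holds, with the same proof, for the minimal tensor
product $A\otimes D^{\otimes\infty}$ whenever $D$ is unital, has a unique tracial state, and contains a
uniformly distributed positive contraction. Lemma \ref{interval} needs no tensor factor at all, so only
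Lemma \ref{cut} ties the construction to a tensor decomposition. This prompts a last question.

\begin{qus}
For which simple, separable, unital C$^*$-algebras $A$ with a trace is every lower semicontinuous affine
function $\T(A)\to(0,1]$ the rank of an element of $A$ itself?
\end{qus}

\end{document}
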